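\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\koniec}{\begin{flushright} $\Box$ \end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cw}{\curlywedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hn}{\hat\nabla}
\newcommand{\ups}{\upsilon}
\def\be{\begin{equation}}
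\def\ee{\end{equation}}

\begin{document}
\title{METRICS CONFORMAL TO K\"AHLER IN ALL EVEN DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many derivatives of a Riemannian metric in dimension $2m\geq 6$ are needed to decide whether it is locally conformal to K\"ahler. If the $(m+2)$--jet of the metric at each point is the jet of a conformally K\"ahler metric, then the metric is locally conformal to K\"ahler on a dense open set. No assumption is made on the curvature, and explicit examples show that $m+2$ cannot be replaced by $m+1$ for any $m$. In dimension at least eight, an algebraic condition on the Weyl tensor is already sufficient in the generic case.

In dimension four we show that the curvature of the Dunajski--Tod connection and its first three derivatives decide the anti--self--dual case. The optimal order in that dimension is five, six or seven.
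\end{abstract}
\maketitle

\section{Introduction}
A Riemannian metric $g$ on a manifold $M$ of dimension $2m$ is K\"ahler if its Levi--Civita connection preserves an orthogonal almost complex structure $J$. This paper is about the following local question.
\begin{itemize}
\item Which conditions on finitely many derivatives of $g$ guarantee that the conformal class $[g]$ contains a K\"ahler metric, and how many derivatives are needed?
\end{itemize}
There is a natural necessary condition of each order $k\geq 2$. We say that $[g]$ is {\em K\"ahler to order $k$} at $p$ if there are a metric $\hat g=e^{2f}g$, with curvature $\hat R$, and an orthogonal complex structure $J$ on $T_pM$, such that at $p$
\be\label{order}
\big[(\hn^j_{Y_1\dots Y_j}\hat R)(Y,Z),\,J\big]=0,\qquad 0\leq j\leq k-2,
\ee
for all vectors $Y_i,Y,Z$. These are polynomial equations for $J$ and finitely many derivatives of $f$ at $p$. Their solvability is a conformally invariant condition on the $k$--jet of $g$. By Lemma \ref{jets} it says that this jet belongs to a conformally K\"ahler metric, so it contains every local obstruction of order at most $k$.

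For $m=2$ the question was studied by Dunajski and Tod \cite{DT}. When the self--dual Weyl tensor is non--zero they found necessary and sufficient conditions of order four. In the anti--self--dual (ASD) case they identified the K\"ahler metrics with parallel sections of a connection on a bundle of rank ten, and derived seventeen necessary linear conditions on such sections. Dunajski and Gover \cite{DG} extended this correspondence to all $m$, using a bundle of rank $\binom{2m+2}{3}$ and non--linear constraints on its parallel sections. They also found an obstruction which is algebraic in the Weyl tensor. They do not show that conditions of any specified order are sufficient when $m\geq3$, and the general stabilisation argument for a connection bounds the number of differentiations only by the rank of the bundle.

In Section \ref{sec_cond} we prove that for $m\geq 3$ the order $m+2$ is always sufficient, on a dense open set (Theorem \ref{main}). We also show that for $m\geq 4$ the order two is sufficient in the generic case (Theorem \ref{generic}), so that the differential conditions of \cite{DT} then have no counterpart. The latter result was known for the Weyl tensor of a complex space form \cite{BG,Nik}; see \cite{Nik2} for other symmetric spaces. The proof of Theorem \ref{main} uses a modification of the tractor connection of \cite{BEG}, and a descending chain argument of the kind introduced by Singer \cite{Singer}. The main points are to bound the length of the chain exactly, and to treat separately the Weyl tensors which do not determine the K\"ahler curvature tensor.

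In Section \ref{sec_ex} we give, for every $m\geq3$, a real--analytic metric which is K\"ahler to order $m+1$ at every point and is nowhere conformal to K\"ahler. Thus $m+2$ is optimal. We also show that the restriction to a dense open set cannot be removed.

In Section \ref{sec_four} we return to dimension four, and show that order seven is sufficient while order four is not (Theorem \ref{four}). We have not determined the optimal order in this one dimension.

\subsection{K\"ahler curvature tensors}
All objects are smooth. We write $T$ for a tangent space, and $O_k$ for a term which vanishes to order $k$ at a chosen point $p$. Set
\[
(u\wedge v)z=\la v,z\ra u-\la u,z\ra v,\qquad (S\wedge g)(Y,Z)=SY\wedge Z+Y\wedge SZ .
\]
Curvature tensors are two--forms with values in $\so(T)$, and a dot denotes the action of $\so(T)$ on tensors. The curvature of $g$ is $W+P\wedge g$, where $W$ and $P$ are the Weyl and Schouten tensors.

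If $D$ is a Weyl connection and $\ups$ is a one--form, then $D+\ups$ denotes the Weyl connection $D_Y+\la\ups,Y\ra+Y\wedge\ups$. The $\so(T)$--part of the curvature of $D$ is $W+P^D\wedge g$, where
\be\label{schouten}
P^{D+\ups}Y=P^DY-D_Y\ups+\la\ups,Y\ra\ups-\tfrac12|\ups|^2Y .
\ee
If $D=\nabla+\ups$ preserves $J$, then the fundamental form satisfies $d\omega=-2\ups\wedge\omega$. For $m\geq3$ this forces $d\ups=0$, so $g$ is locally conformal to K\"ahler \cite{Vaisman}. It will therefore be enough to solve $DJ=0$.

A choice of $J$ splits $\so(T)=\fu\oplus\fm$ into the parts which commute and anticommute with $J$. We regard $T$ as a complex vector space and put $u\cw v=(u\wedge v)_\fm$. This product is complex bilinear and identifies $\fm$ with $\Lambda^2_\C T$. For a Weyl connection $D$ and a field $J$ we define an $\fm$--valued one--form $\xi$ by
\[
D_YJ=[\xi_Y,J],
\]
so that $D^c=D-\xi$ preserves $J$. Replacing $D$ by $D+\ups$ adds $Y\cw\ups$ to $\xi_Y$.

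Let $\cK(J)$ be the space of algebraic curvature tensors with values in $\fu$. Its elements satisfy $J\cdot R=0$, and in a unitary basis
\[
R(Y,Z)^a_b=R^{ad}_{bc}\,(Y^c\bar Z_d-Z^c\bar Y_d),\qquad
R^{ad}_{bc}=R^{(ad)}_{(bc)}=\overline{R^{bc}_{ad}} .
\]
The tensor of constant holomorphic sectional curvature
\[
R_J(Y,Z)=Y\wedge Z+JY\wedge JZ+2\la Y,JZ\ra J
\]
has components $\delta^a_b\delta^d_c+\delta^a_c\delta^d_b$. We shall need two elementary facts.
\begin{itemize}
\item[(A)] If the values of a curvature tensor preserve an orthogonal decomposition of $T$, then it is a sum of curvature tensors on the summands. This follows from the first Bianchi identity.
\item[(B)] For $m\geq3$ an element of $\cK(J)$ is determined by its Weyl part. Indeed, if $S\wedge g\in\cK(J)$ with $S$ symmetric, then $S$ commutes with $J$. Its complex eigenvalues satisfy $s_a+s_b=0$ for $a\neq b$, so $S=0$.
\end{itemize}

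\section{Conformal-to-K\"ahler conditions}\label{sec_cond}
We first restate condition (\ref{order}).
\begin{lemma}\label{jets}
The following are equivalent.
\begin{itemize}
\item[(a)] The class $[g]$ is K\"ahler to order $k$ at $p$.
\item[(b)] There are $\hat g\in[g]$ and an orthogonal almost complex structure $\hat J$ near $p$ with $\hn\hat J=O_k$.
\item[(c)] Some $\hat g\in[g]$ has the same $k$--jet at $p$ as a K\"ahler metric.
\end{itemize}
If they hold at every point of an open set, then on a smaller open set the data $J(p)$ and $df(p)$ in {\em(\ref{order})} can be chosen to depend smoothly on $p$.
\end{lemma}
{\bf Proof.}
Assume (a), and extend $J$ to $\hat J$ by radial parallel transport. Then $[\hat R,\hat J]=O_{k-1}$, and integration along rays gives (b). Assume (b). The Nijenhuis tensor is $O_k$, so the $\bar\partial$--lemma for polynomials gives coordinates in which $\hat J$ is constant up to $O_{k+1}$. The Taylor polynomial of degree $k$ of the fundamental form is then closed and of type $(1,1)$, which gives (c). Clearly (c) implies (a).

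In coordinates, the $k$--jets satisfying (a) form a semialgebraic set. By semialgebraic choice and stratification \cite{BCR}, this set is a finite union of submanifolds over each of which a solution of (\ref{order}) can be chosen smoothly. Their preimages under $p\mapsto j^k_pg$ are locally closed, so one of them has non--empty interior.
\koniec

Our main result is the following.
\begin{theo}\label{main}
Let $(M,[g])$ be a conformal manifold of dimension $2m\geq6$ which is K\"ahler to order $m+2$ at every point. Then each point of a dense open subset of $M$ has a neighbourhood on which $[g]$ contains a K\"ahler metric. For every $m\geq 3$ this statement is false with $m+1$ in place of $m+2$.
\end{theo}
The first assertion is proved in Sections \ref{sub_osc}--\ref{sub_exc}, and the second in Section \ref{sec_ex}. We begin with a case in which much less is needed.

\subsection{The generic case}
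The Schouten tensor at a point can be prescribed by a conformal change. Thus $[g]$ is K\"ahler to order two exactly when $W$ is the Weyl part of some $R\in\cK(J)$. This refines the condition $J\cdot W=0$ used in \cite{DG}.

Suppose that this holds for smooth fields $J$ and $R$, and write the curvature of $g$ as $R+Q\wedge g$. The $\fm$--part of the second Bianchi identity reads
\be\label{bianchi}
\sum_{\rm cyclic}[\xi_X,R(Y,Z)]=\sum_{\rm cyclic}C(X,Y)\cw Z
\ee
for some $T$--valued two--form $C$, namely $C=-d^\nabla Q$. By the first Bianchi identity, $\xi_Y=Y\cw\ups$ solves (\ref{bianchi}) with $C=R\ups$. Hence the form $\xi$ of any Weyl connection solves (\ref{bianchi}) for some $C$.

Call $R$ {\em generic} if the only solutions $\xi$ are those of the form $Y\cw\ups$. This is a rank condition on a matrix which is linear in $R$, so it defines a Zariski open subset of $\cK(J)$.
\begin{theo}\label{generic}
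Let $m\geq4$. Then $R_J$ is generic, so the generic tensors are dense in $\cK(J)$. If $J$ is an orthogonal almost complex structure, and $W$ is everywhere the Weyl part of a generic element of $\cK(J)$, then $J$ is integrable and $g$ is conformal to K\"ahler near every point.
\end{theo}
{\bf Proof.}
For generic $R$ we have $\xi_Y=Y\cw\ups$, so some Weyl connection preserves $J$. It remains to examine $R_J$. In a unitary coframe $\theta^a$ it is the matrix of two--forms $\theta^a\wedge\bar\theta_b+\delta^a_b\,\theta^c\wedge\bar\theta_c$. For fixed $a\neq b$, the $ab$ component of (\ref{bianchi}) gives
\[
\xi^{ab}\wedge\sum_{c\neq a,b}\theta^c\wedge\bar\theta_c\equiv0\pmod{\theta^a,\theta^b}.
\]
The sum has at least two terms, so $\xi^{ab}$ is a combination of $\theta^a$ and $\theta^b$. The coframe is arbitrary. Thus $\xi$ is a skew bilinear operation on $(1,0)$--forms such that $\xi(\phi,\phi')$ always lies in the span of $\phi$ and $\phi'$. For fixed $\phi$, the map $\xi(\phi,\cdot)$ is then a multiple of the identity modulo $\phi$, and a trace shows that the multiple is linear in $\phi$. It follows that $\xi(\phi,\phi')=\phi'(\ups)\phi-\phi(\ups)\phi'$ for some $\ups$, that is, $\xi_Y=Y\cw\ups$.
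\koniec

\subsection{Osculating metrics}\label{sub_osc}
We now assume the hypothesis of Theorem \ref{main} and put $k=m+2\geq5$. It is enough to find a K\"ahler metric on some non--empty open subset of any given open set. We may therefore shrink $M$ freely, and assume that finitely many given bundle maps have constant rank. A conformally flat metric is locally conformal to K\"ahler, so we assume $W\neq0$.

Lemma \ref{jets} provides a smooth $J$ and a Weyl connection $D$ with the following property. For each $p$ there is a pair $(\hat g,\hat J)$ such that $\hn\hat J=O_k$, and such that $\hat J=J$ and $\hn=D$ at $p$. By (B) there is a unique $R\in\cK(J)$ with Weyl part $W$, and we write $R=W+P_R\wedge g$. Let
\[
\fs=\{\eta\in\fm \mid \eta\cdot W=0\}.
\]
This is a complex subbundle of $\fm$, because $J\cdot W=0$. For a section $a$ of $\fs$, let $J^a$ and $R^a$ be the transforms of $J$ and $R$ by $e^a$. Then $R^a\in\cK(J^a)$, and $R^a$ also has Weyl part $W$.
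\begin{lemma}\label{osc}
For each $p$ there is a section $a$ of $\fs$ with $a(p)=0$ such that
\[
\hn J^a=O_{k-2},\qquad \hat R=R^a+O_{k-1}.
\]
\end{lemma}
{\bf Proof.}
The tensor $\hat R$ lies in $\cK(\hat J)$ up to $O_{k-1}$, so $\hat J\cdot W=O_{k-1}$. Near $p$ write $\hat J=e^ae^bJe^{-b}e^{-a}$, where $a\in\fs$ and $b\in\fm\cap\fs^\perp$ vanish at $p$. Since $e^a$ fixes $W$, we have $(e^bJe^{-b})\cdot W=O_{k-1}$. This function of $b$ vanishes at $b=0$, and its differential $b\mapsto[b,J]\cdot W$ is injective on $\fm\cap\fs^\perp$. Hence $b=O_{k-1}$ and $J^a=\hat J+O_{k-1}$, which gives the first estimate. The tensor $\hat R-R^a$ has zero Weyl part and lies in $\cK(J^a)$ up to $O_{k-1}$, so (B) gives the second.
\koniec
For $\eta\in\fs$ we have
\be\label{defS}
\eta\cdot R=S\wedge g,\qquad S=[\eta,P_R].
\ee
We call $R$ {\em regular} if $S=0$ for all $\eta\in\fs$, and {\em exceptional} otherwise. We may assume that the same alternative holds at every point.

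\subsection{The regular case}\label{sub_reg}
Here $R^a=R$. Let $\cT$ be the standard tractor bundle \cite{BEG}. A metric in $[g]$ splits its sections into triples $(\sigma,v,\rho)$, with Lorentzian norm $2\sigma\rho+|v|^2$. Write the curvature of this metric as $R+Q\wedge g$, and define
\be\label{tractor}
\nabla^R_Y(\sigma,v,\rho)=\big(Y\sigma-\la Y,v\ra,\ \nabla_Yv+\rho Y+\sigma QY,\ Y\rho-\la QY,v\ra\big).
\ee
This is the normal tractor connection with $P$ replaced by $P-P_R$. It is conformally invariant because the covariant tensor $P_R$ is. For $A\in\so(T)$ and $b,\mu\in T$, define elements of $\so(\cT)$ by
\[
(A,b)(\sigma,v,\rho)=(-\la b,v\ra,\,Av+\rho b,\,0),\qquad
[\mu](\sigma,v,\rho)=(0,\,\sigma\mu,\,-\la\mu,v\ra).
\]
The curvature of $\nabla^R$ is $\Omega=(R,0)+[d^\nabla Q]$.

Let $\cY\to M$ be the bundle of pairs consisting of a null line $\ell\subset\cT$ and an orthogonal complex structure on $\ell^\perp/\ell$. The sections for which $\ell$ is not spanned by $(0,0,1)$ correspond to pairs $(D,J)$: in the splitting determined by $D$ the line $\ell$ is spanned by $(1,0,0)$, and $\nabla^R$ induces $D$ on $\ell^\perp/\ell$. It is therefore enough to find a parallel section of $\cY$ of this kind.

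Let $y$ be the section given by our pair $(D,J)$. Its stabiliser $\fp\subset\so(\cT)$ is spanned by the elements $(A,b)$ with $A\in\fu$, together with the dilation $(\sigma,v,\rho)\mapsto(\sigma,0,-\rho)$. The vertical tangent space $\so(\cT)/\fp$ at $y$ consists of pairs $(\eta,\mu)\in\fm\oplus T$, representing $(\eta,0)+[\mu]$. Taking commutators gives
\be\label{action}
(A,b)\cdot(\eta,\mu)=(A\eta+\mu\cw b,\ A\mu).
\ee

Let $\cL_j\subset\so(\cT)$ be spanned by the sections $\Omega(Y,Z)$ and their iterated derivatives of order at most $j$. We assume that $\cL_j$ and its common kernel $K_j\subset\cT$ have constant rank for $j\leq m$.

At a point $p$ we compute in the splitting given by $\hat g$. There $Q=O_{m+1}$ by Lemma \ref{osc}, so $\Omega=(R,0)+[O_m]$, and up to $O_{m+1}$
\[
\nabla^R_Y(A,b)=(\hn_YA,\ \hn_Yb-AY).
\]
Moreover the derivatives of $R$ of order at most $m$ commute with $J$ at $p$. For $j\leq m-1$, let $N_j\subset T$ be the common kernel of the endomorphisms $A$ which occur in $\cL_j$, and let $H_j=N_j^\perp$. We have the following three properties.
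\begin{itemize}
\item[(i)] $\cL_{m-1}$ consists of elements $(A,b)$ with $A\in\fu$, and $\cL_m\subset\fp+[T]$.
\item[(ii)] If $(A,b)\in\cL_j$ then $b\in H_j$. We have $b=0$ on $\cL_0$, but not on $\cL_1$.
\item[(iii)] If $(A,b)\in\cL_{j+1}$ and $j\leq m-2$, then $AN_j\subset H_0$.
\end{itemize}
The first two follow from the formula for $\nabla^R(A,b)$ and from $R\neq0$. For the third, put $K_{-1}=\cT$. Differentiating $Bs=0$, for sections $B$ of $\cL_j$ and $s$ of $K_j$, shows that $\nabla^RK_j\subset K_{j-1}$ and $\cL_{j+1}K_j\subset\cL_jK_{j-1}$. By induction $\cL_{j+1}K_j\subset\cL_0\cT=(0,H_0,0)$. Finally $(0,N_j,0)\subset K_j$ by (ii).

For $j\leq m-1$, let $\cZ_j\subset\cY$ be the set of points fixed by $\cL_j$. Let $\fz_j\subset\fm\oplus T$ be the complex subspace annihilated by $\cL_j$ under (\ref{action}), and let $\fq_j$ be the subspace of $\Lambda^2_\C H_j$ annihilated by all the $A$. A {\em centre} of $\cL_j$ is a vector $x\in H_j$ with $Ax+b=0$ for all $(A,b)\in\cL_j$. It is unique if it exists. Put $n_j=\dim_\C N_j+1$ if there is a centre, and $n_j=\dim_\C N_j$ otherwise, and define
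\[
\Psi_j=\dim_\C\fq_j+\max(n_j-1,0).
\]
\begin{lemma}\label{count}
\begin{itemize}
\item[(a)] $\fz_j=\fq_j\oplus\Lambda^2_\C N_j\oplus\{(\mu\cw x,\mu)\mid\mu\in N_j\}$, where the last summand is present only if there is a centre $x$.
\item[(b)] Each fibre of $\cZ_j$ contains a submanifold through $y$ with tangent space $\fz_j$.
\item[(c)] $\Psi_0\leq m-1$, and $\Psi_{j+1}<\Psi_j$ whenever $\fz_{j+1}\neq\fz_j$.
\end{itemize}
\end{lemma}
{\bf Proof.}
(a) A pair $(\eta,\mu)$ lies in $\fz_j$ exactly when $\mu\in N_j$ and $A\eta=-\mu\cw b$ for all $(A,b)\in\cL_j$. By (ii) the right hand side lies in $N_j\otimes H_j$. The space $H_j$ has no invariant vectors, so the component of $\eta$ in $N_j\otimes H_j$ is $\mu\cw x$, where $x$ is a centre if $\mu\neq0$. The other two components of $\eta$ are invariant.

(b) If there is a centre, then a translation conjugates $\cL_j$ into $\fu$. The fibre of $\cZ_j$ is then the fixed set of a compact group, so it is a manifold with tangent space $\fz_j$. If there is no centre, apply the same argument to the manifold of complex structures on $\ell^\perp/\ell$, with $\ell$ fixed.

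(c) By (A), the irreducible real summands of $H_0$ under the values of $R$ are pairwise inequivalent. Each is therefore $J$--invariant, with commutant $\C$ or $\mathbb H$. Only those with commutant $\mathbb H$ contribute to $\fq_0$, and each contributes one complex dimension. Hence $\dim_\C\fq_0\leq\frac12\dim_\C H_0$, and so $\dim_\C\fq_0\leq\dim_\C H_0-1$. Since $0$ is a centre of $\cL_0$, this gives $\Psi_0\leq m-1$.

By (a) we have $\dim_\C\fz_j=\dim_\C\fq_j+\binom{n_j}{2}$. It remains to show that neither $n_j$ nor $\dim\fq_j$ increases with $j$. For $n_j$ this holds because a centre of $\cL_{j+1}$ projects to a centre of $\cL_j$. An element $\eta\in\fq_{j+1}$ lies in $\fq_j\oplus\Lambda^2_\C N_j$. If its first component vanishes, then the image of the endomorphism $\eta$ lies in $N_j\cap H_{j+1}$ and is preserved by every $A$ in $\cL_{j+1}$. By (iii) each such $A$ annihilates this image, which therefore lies in $N_{j+1}\cap H_{j+1}=0$. Thus $\fq_{j+1}$ injects into $\fq_j$.
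\koniec
\noindent{\bf Proof of Theorem \ref{main} in the regular case.}
We may assume that each $\fz_j$ has constant rank.

Suppose first that $\fz_j=\fz_{j+1}$ for some $j\leq m-2$. A section $B$ of $\so(\cT)$ defines a vertical vector field $B^\sharp$ on $\cY$, which is real--analytic on each fibre. Among the components of these fields, for $B$ in $\cL_j$, choose functions whose vertical differentials at $y(p)$ are independent and have common kernel $\fz_j$. Near $y(p)$ their zero set is a submanifold $\cZ\supset\cZ_j$, fibred over a neighbourhood of $p$ with connected analytic fibres. By Lemma \ref{count}(b), the set $\cZ_{j+1}$ contains an open subset of each fibre of $\cZ$. By analyticity $\cZ\subset\cZ_{j+1}$.

The horizontal lift of a vector field $Y$ satisfies $[Y^h,B^\sharp]=\pm(\nabla^R_YB)^\sharp$. For $B$ in $\cL_j$, both $B^\sharp$ and this bracket vanish on $\cZ$, so $Y^h$ is tangent to $\cZ$. The curvature fields $\Omega(Y,Z)^\sharp$ also vanish on $\cZ$. The Frobenius theorem now gives a parallel section through $y(p)$.

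In the remaining case Lemma \ref{count}(c) forces $\Psi_j=m-1-j$. In particular $\Psi_{m-2}=1$ and $\fz_{m-1}=0$. We claim that $y$ itself is parallel. Let $(\eta,\mu)=\nabla^R_Yy$. A section $B$ of $\cL_{m-1}$ lies in $\fp$ at every point, and differentiating this statement gives
\[
\nabla^R_YB\equiv-B\cdot(\eta,\mu)\pmod\fp .
\]
By (i) we conclude that $(\eta,\mu)\in\fz_{m-2}$, and that
\be\label{partial}
A\eta+\mu\cw b=0\qquad\mbox{for all }(A,b)\in\cL_{m-1}.
\ee
If $\mu=0$, this says that $(\eta,\mu)\in\fz_{m-1}=0$.

Suppose that $\mu\neq0$. Then $\cL_{m-2}$ has a centre $x$, and $\Psi_{m-2}=1$ gives $\fq_{m-2}=0$ and $N_{m-2}=\C\mu$. Hence $\eta=\mu\cw x$, and (\ref{partial}) becomes
\[
A\mu\cw x+\mu\cw(Ax+b)=0 .
\]
By (iii) we have $A\mu\in H_0$. Both $A\mu$ and $x$ are therefore orthogonal to $\C\mu$, and so $A\mu\cw x=0$. By (ii), the vector $x$ is orthogonal to $H_0$, and it is non--zero because $m-2\geq1$. It follows that $A\mu=0$. Together with (\ref{partial}) this gives $(\eta,\mu)\in\fz_{m-1}=0$, a contradiction.
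\koniec

\subsection{The exceptional case}\label{sub_exc}
The exceptional tensors can be classified. In this subsection the indices $A,B,\dots$ take the values $1,2$, and $i,j,\dots$ take the values $3,\dots,m$.
\begin{lemma}\label{normal}
If $R$ is exceptional, then one of the following holds.
\begin{itemize}
\item[(a)] $\fs=\Lambda^2_\C F$ for a complex plane $F$. In a unitary basis with $e_1,e_2\in F$, the only non--zero components of $R$, up to symmetries, are
\be\label{nf}
R^{CD}_{AB},\qquad R^{kl}_{ij},\qquad R^{iB}_{jA}=\alpha^B_A\delta^i_j,\qquad\mbox{where}\quad \alpha^B_A=R^{EB}_{EA}.
\ee
The Hermitian matrix $\alpha$ is trace--free and non--zero.
\item[(b)] $\fs=L\cw U$, where $L$ is a complex line, $U\subset L^\perp$ and $\dim_\C U\geq2$. Let $J'$ equal $-J$ on $L$ and $J$ on $L^\perp$. Then $W$ is the Weyl part of $-cR_{J'}+R''$, where $c\neq0$ and $R''$ is a K\"ahler curvature tensor on $(L\oplus U)^\perp$.
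\end{itemize}
\end{lemma}
{\bf Proof.}
Take $\eta\in\fs$ for which $S\neq0$ in (\ref{defS}). Such elements are dense in $\fs$. The symmetric endomorphism $S$ is antilinear, so it is given by a symmetric matrix $S^{ab}$. The $\fm$--valued part of (\ref{defS}) is
\be\label{exc}
\eta^{ae}R^{bd}_{ec}-\eta^{be}R^{ad}_{ec}=S^{ad}\delta^b_c-S^{bd}\delta^a_c .
\ee
Contract with $\eta^{fc}$ and skew over $a,b,f$. The left hand side vanishes, so $S^{d[a}\eta^{bf]}=0$. Hence $\eta$ is decomposable, say $\eta=e_1\cw e_2$ after scaling, and $S$ is supported on the plane $F$ spanned by $e_1,e_2$.

Define $\alpha$ on $F$ by $\eta^{AE}\alpha^D_E=S^{AD}$, and extend it by zero. It is trace--free because $S$ is symmetric. The components $(a,b)=(A,i)$ of (\ref{exc}) say that $R^{id}_{Ec}=\alpha^d_E\delta^i_c$, and the component $(1,2)$ says that $R^{Ed}_{Ec}=\alpha^d_c$. By Hermitian symmetry, (\ref{exc}) is therefore equivalent to (\ref{nf}). In particular the Ricci tensor preserves $F$ and equals $(m-1)\alpha$ there. If $\dim_\C\fs=1$ we have (a).

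Otherwise $\fs$ is a space of decomposable bivectors of dimension at least two. It is either of the form $L\cw U$, or it is $\Lambda^2_\C$ of a three--dimensional subspace. In the second case the Ricci tensor would preserve almost every plane in that subspace, and so would be scalar on it. This is impossible, as $\alpha$ is trace--free and non--zero. Hence $\fs=L\cw U$, and the Ricci tensor preserves almost every plane $L\oplus\C u$ with $u\in U$. It follows that $\alpha={\rm diag}(c,-c)$ on these planes, for a single $c\neq0$.

Let $\pi_L$ be the orthogonal projection onto $L$. Expanding the formula for $R_J$ gives
\[
R^0:=c\,(R_J-2R_{J|L^\perp}-R_{J|L})=-cR_{J'}+2c\,\pi_L\wedge g .
\]
The tensor $R^0$ has the form (\ref{nf}) for each plane $L\oplus\C u$, with $\alpha={\rm diag}(c,-c)$. By (\ref{exc}), the values of $R''=R-R^0$ annihilate $L\cw U$. They therefore preserve $L$ and each line in $U$, and act on them by opposite scalars. By (A) these scalars vanish, so $R''$ is supported on $(L\oplus U)^\perp$.
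\koniec
\noindent{\bf Proof of Theorem \ref{main} in the exceptional case.}
Fix $p$, take $a$ from Lemma \ref{osc}, and write $D=\hn+\ups$ with $\ups(p)=0$. Differentiating $J=e^{-a}J^ae^a$ gives
\[
\xi_Y=Y\cw\ups-(e^{-a}\hn_Ye^a)_\fm+O_3=Y\cw\ups-D^c_Ya+O_2 .
\]
At $p$ this says that $\xi_Y=-\hn_Ya\in\fs$. As $p$ is arbitrary, $\xi$ takes values in $\fs$ everywhere. Hence $D^c_Ya\equiv Y\cw\ups+O_2$ modulo $\fs$, and the left hand side is tensorial in $a$ modulo $\fs$.

If $\xi=0$ on an open set we are done. Otherwise we may assume that $\eta=\xi_Z$ is nowhere zero for some vector field $Z$. Differentiating the last congruence in the direction $Z$ shows that at each point there is a vector $\mu$ with
\be\label{key}
D^c_Y\eta\equiv\mu\cw Y\pmod\fs\qquad\mbox{for all }Y .
\ee

\smallskip
{\em Case {\em(b)} of Lemma \ref{normal}.} Suppose that $m=3$. Then $R''=0$, so at each point the eigenvalues of $W(\cdot,Y)Y$ do not depend on the unit vector $Y$. Nikolayevsky \cite[Theorem 1]{Nik} proved that a metric with this property, in a dimension other than $3,4,16$, is locally conformal to a Euclidean space or to a rank--one symmetric space. In dimension six all of these are locally conformal to K\"ahler.

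Suppose that $m\geq4$. Write $\eta=e_1\cw u$, where $e_1$ is a unit section of $L$, and let $\perp$ denote the component in $L^\perp$. By (\ref{key}),
\[
(D^c_Ye_1)_\perp\cw u=\mu_\perp\cw Y_\perp .
\]
Since $\dim_\C L^\perp\geq3$, this forces $\mu_\perp=\lambda u$ for some $\lambda\in\C$. Hence $(D^c_Ye_1)_\perp\equiv-\lambda Y_\perp$ modulo $u$.

Let $\xi'$ be the analogue of $\xi$ for $J'$. The elements of $\fs$ commute with $J'$, so $\xi'_Y$ is the $J$--linear skew endomorphism which exchanges $L$ and $L^\perp$ and sends $e_1$ to $(D^c_Ye_1)_\perp$. Adding a suitable section of $L$ to $D$ removes the term $-\lambda Y_\perp$. Then $\xi'$ takes values in $\so(L\oplus U)$, and so commutes with the values of $R''$. Equation (\ref{bianchi}) for $-cR_{J'}+R''$ therefore reduces to the same equation for $R_{J'}$. This tensor is generic by Theorem \ref{generic}, so some Weyl connection preserves $J'$.

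\smallskip
{\em Case {\em(a)} of Lemma \ref{normal}.} Put $H=F^\perp$, and let $\beta$ be the part of $D$ which is off--diagonal with respect to $F\oplus H$. Since $DJ$ takes values in $\so(F)$, the form $\beta$ commutes with $J$, and the connection induced on $H$ preserves $J|_H$. Equation (\ref{key}) becomes $\beta_Y\eta\equiv\mu\cw Y$ modulo $\fs$, and we may rescale so that $\eta=e_1\cw e_2$.

We claim that $\mu\in F$. If $m\geq4$, this follows from the component $\mu_H\cw Y_H=0$. If $m=3$, taking $Y\in F$ shows that $\beta_Ye_B=t\,\varepsilon_{AB}Y^Ae_3$, where $t=-\mu^3$. At $p$, the tensor $\hn R^a=\hn\hat R$ satisfies the K\"ahler Bianchi identity. The tensor $R^a$ has the form (\ref{nf}) near $p$, with the same $F$, so
\[
\hn_A\hat R^{3D}_{BC}=t\,\big(\varepsilon_{AE}R^{ED}_{BC}-\varepsilon_{AB}\alpha^D_C-\varepsilon_{AC}\alpha^D_B\big).
\]
This must be symmetric in $A,B$. Contracting with $\varepsilon^{AB}$ gives $t(\alpha-2\alpha-\alpha)=0$, so $t=0$ as claimed.

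Thus $\beta_Y\eta=\mu\cw Y_H$, and this equation determines $\beta$. With $I_0=J|_F$, its solution has the form
\[
\beta_Y=Y_H\wedge I_0\kappa-JY_H\wedge\kappa
\]
for a section $\kappa$ of $F$. We shall now vary the complex structure on $F$.

The space $\fs$ generates a group $SU(2)$ which fixes $W$, acts trivially on $H$, and is transitive on the sphere of orthogonal complex structures $I$ on $F$ with the orientation of $I_0$. Hence for each section $I$ of this sphere bundle, $W$ is the Weyl part of a tensor $R_I\in\cK(J_I)$, where $J_I=I\oplus J|_H$. The tensor $P_{R_I}$ preserves $H$, and its restriction to $H$ does not depend on $I$. Put
\[
D^0=D-I_0\kappa,\qquad D^I=D^0+I\kappa,
\]
and let $\nabla^0$ be the block--diagonal part of $D^0$. The off--diagonal part of $D^I$ is $Y_H\wedge I\kappa-JY_H\wedge\kappa$, which commutes with $J_I$. Therefore
\be\label{ehr}
D^I_YJ_I=\nabla^0_YI+[Y_F\wedge I\kappa,I]\in\so(F).
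\ee
The vanishing of (\ref{ehr}) defines a connection on the sphere bundle. It is enough to show that this connection is flat.

Put $Q=P^{D^I}-P_{R_I}$, so that the $\so(T)$--part of the curvature of $D^I$ is $R_I+Q\wedge g$. Take a section $I$, with arbitrary value at a point, for which (\ref{ehr}) vanishes at that point. The curvature of the sphere bundle there is $[Q\wedge g,J_I]$, and by (\ref{ehr}) it lies in $\so(F)$. In a unitary coframe for $J_I$ this says that
\[
Q^a\wedge\theta^b=Q^b\wedge\theta^a\qquad\mbox{unless }\{a,b\}=\{1,2\}.
\]
Each such equation with $a\neq b$ puts $Q^a$ in the span of $\theta^a$ and $\theta^b$. If $m\geq4$, it follows that $Q^a=\lambda_a\theta^a$, with $\lambda_a+\lambda_b=0$ for all these pairs. Hence $Q=0$, and the connection is flat.

If $m=3$, the solution is $Q^3=\lambda\theta^3$ and $Q^A=-\lambda\theta^A+\nu^A\theta^3$. So it is enough to show that $QY=0$ for $Y\in H$. For any section $I$, formulae (\ref{schouten}) and (\ref{ehr}) give
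\be\label{QH}
QY=\Phi(Y)-I\nabla^0_Y\kappa-(D^I_YJ_I)\kappa,\qquad Y\in H,
\ee
where $\Phi$ does not depend on $I$. Here we have used $|I\kappa|=|\kappa|$ and $(JY\wedge\kappa)I\kappa=0$.

Apply this to $I=J^a|_F$ near $p$, and write $D^I=\hn+\ups'$. As $\hn J^a=O_3$, formula (\ref{ehr}) shows that $Y\cw\ups'\in\so(F)+O_3$ for all $Y$. Hence $\ups'=O_3$. By Lemma \ref{osc} it follows that $D^IJ_I=O_3$ and $Q=O_2$, and so
\[
\Phi(Y)=I\nabla^0_Y\kappa+O_2,\qquad Y\in H .
\]
At $p$ we have $I=I_0$. Since $p$ is arbitrary, $\Phi(Y)=I_0\nabla^0_Y\kappa$ everywhere, and therefore $(I-I_0)\nabla^0_Y\kappa=O_2$. The derivative of $I-I_0$ at $p$ in the direction $Z$ is $-[\xi_Z,I_0]$, which is invertible on $F$. Hence $\nabla^0_Y\kappa=0$ at $p$, and so everywhere. Then $\Phi=0$ too, and (\ref{QH}) shows that the connection is flat.
\koniec

\section{Examples of metrics not conformal to K\"ahler}\label{sec_ex}
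\subsection{The order $m+1$ is not sufficient}
The construction below is modelled on the Frenet equations of superconformal minimal surfaces in spheres \cite{BPW}, and on metrics of conullity two \cite{BKV}.

Let $m\geq3$, and let $V$ be the trivial bundle with fibre $\C^m\oplus\R$ over the complex $z$--plane. Use fibre coordinates $(w_0,\dots,w_{m-1},t)$, with corresponding basis vectors $e_j$ and $e_t$, and put $w_{-1}=0$ and $w_m=\sqrt2\,t$. The one--forms
\[
\theta_j=dw_j+w_{j-1}dz-w_{j+1}d\bar z\quad(0\leq j\leq m-1),\qquad
\theta_t=dt+\sqrt2\,{\rm Re}(w_{m-1}dz)
\]
are the components of a metric connection on $V$. Its curvature multiplies $w_0$ by $dz\wedge d\bar z$ and annihilates the other components. Let $M\subset V$ be the $2m$--manifold of unit vectors with $w_0=0$ and $w_1\neq0$, and set
\be\label{example}
g=|\theta_0|^2+\dots+|\theta_{m-1}|^2+\theta_t^2 .
\ee
\begin{prop}
The metric {\em(\ref{example})} is K\"ahler to order $m+1$ at every point, and is not conformal to K\"ahler on any open set.
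\end{prop}
{\bf Proof.}
Pull $V$ back to $M$, and let $s$ be the tautological section. Since $\theta_0=-w_1d\bar z$ on $M$, the map $Y\mapsto\nabla_Ys$ is an isomorphism $TM\to s^\perp$, and it is an isometry by the definition of $g$. The curvature of $V$ annihilates $s$, so the connection induced on $s^\perp$ is torsion--free. By the Gauss equation, the curvature of $g$ is $R+\frac12\,{\rm Id}\wedge g$. Here $R$ is the curvature of $V$, which is a non--zero multiple of the curvature tensor of the real two--plane $H=\C e_0$.

Form the connection (\ref{tractor}) with this $R$, so that $Q=\frac12\,{\rm Id}$. The timelike tractor $e=(1,0,-\frac12)$ is parallel. Sending $s$ to $(1,0,\frac12)$ identifies $V$ with $e^\perp$, as a bundle with connection.

The connection matrices of $V$ are constant, so $\cL_j$ is spanned by their commutators, of length at most $j$, with the curvature. These matrices lie in $\fu(m)$, apart from terms which involve only $e_{m-1}$ and $e_t$. By induction, $\cL_j$ lies in the unitary algebra of the span of $e_0,\dots,e_j$ for $j\leq m-1$. Thus at any point $p$, the space $\cL_{m-1}$ annihilates the null tractor $n=e+e_t$ and preserves the complex structure of $n^\perp/n=\C^m$.

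Extend these data by radial parallel transport. Their covariant derivatives are then $O_{m+1}$. The top component $\sigma$ of $n$ is non--zero at $p$, because $s\neq\pm e_t$. In the splitting of $\hat g=\sigma^{-2}g$ we may write $n=(1,v,\rho)$, and (\ref{tractor}) shows that $v=O_{m+1}$. The corresponding almost complex structure therefore satisfies $\hn\hat J=O_{m+1}$, and Lemma \ref{jets} gives the first assertion.

Now suppose that some $\hat g\in[g]$ is K\"ahler on an open set, with complex structure $J$. By (B), $W\neq0$. By symmetry and trace--freeness, the eigenvalues of $W$ on $\Lambda^2H$, $H\otimes H^\perp$ and $\Lambda^2H^\perp$ are proportional to
\[
1,\qquad-\frac1{2m-2},\qquad\frac2{(2m-2)(2m-3)} .
\]
These are distinct, so $J\cdot W=0$ implies that $J$ preserves $H$. Hence $R\in\cK(J)$, and $\hat R=R$ by (B). In the splitting of $\hat g$ we then have $Q=0$, and $(1,0,0)$ is a parallel null tractor.

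On the other hand, a parallel section of $V$ is annihilated by the curvature, so it has $w_0=0$. The equations $\theta_j=0$ then give $w_1=\dots=w_{m-1}=t=0$ in turn. Every parallel tractor is thus a multiple of $e$, and is not null. This is a contradiction.
\koniec
This completes the proof of Theorem \ref{main}.

\subsection{The dense open set}
Take two constant orthogonal complex structures $J_1\neq\pm J_2$ on $\R^{2m}$, and a sequence of disjoint closed balls which converge to the origin without containing it. Inside the balls, perturb the flat metric by K\"ahler potentials for $J_1$ and $J_2$ alternately. Choose the perturbations so small that the resulting metric is smooth. It is then K\"ahler to every order at every point.

We can arrange that on an open subset of each ball the stabiliser of $W$ in $\so(T)$ is $\R J_i$. Indeed, for $R\in\cK(J)$ close to $R_J$ this stabiliser lies in $\fu$ and, by (B), fixes $R$. For almost all such $R$ it is therefore $\R J$.

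A K\"ahler metric in the conformal class near the origin would give a non--zero conformal Killing two--form. On the open subsets just described, this form is a constant multiple of the K\"ahler form $\omega_i$ of $J_i$. Conformal Killing forms are components of parallel sections \cite{DG,S03}, so they have unique continuation. On the flat region our form would then be a multiple of both $\omega_1$ and $\omega_2$, which is impossible. Thus the conclusion of Theorem \ref{main} can fail at the origin.

\section{The four--dimensional case}\label{sec_four}
We use the spinor notation of \cite{DT}, and the following results of \cite[Section 2]{DT}. If the self--dual Weyl tensor is non--zero, then $g$ is locally conformal to K\"ahler, compatibly with the orientation, if and only if certain tensors depending on its $4$--jet vanish.

If $g$ is ASD, there is a connection $\cD$ on $E=\Lambda^2_+\oplus\Lambda^1\oplus\Lambda^2_-$, whose parallel sections $X=(\omega,K,\rho)$ give K\"ahler metrics wherever $\omega\neq0$. For a non--zero parallel section this is a dense open set. The curvature of $\cD$ sends $X$ to an ASD two--form with values in the last summand of $E$. Up to a constant factor it is the symmetric spinor
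\be\label{F}
\begin{split}
\cF(X)={}&4\psi_{E(ABC}\rho_{D)}{}^E+K^{EE'}\nabla_{EE'}\psi_{ABCD}+4K_{E'(A}\nabla^{EE'}\psi_{BCD)E}\\
&+\omega_{E'A'}\Big(\nabla_{(A}{}^{A'}\nabla^{EE'}\psi_{BCD)E}+\psi_{E(ABC}\phi_{D)}{}^{EE'A'}\Big),
\end{split}
\ee
where $\psi$ and $\phi$ are the ASD Weyl spinor and the Ricci spinor.

Let $E_j\subset E$ be the common kernel of $\cF,\cD\cF,\dots,\cD^j\cF$, and put $E_{-1}=E$. The seventeen conditions of \cite{DT} define $E_1$. Any parallel section lies in every $E_j$.
\begin{theo}\label{four}
An ASD metric for which $E_3\neq0$ at every point is locally conformal to K\"ahler on a dense open set. The same conclusion holds for any four--dimensional metric which is K\"ahler to order seven at every point. It does not hold with four in place of seven.
\end{theo}
{\bf Proof.}
We may assume that $\psi\neq0$ and that the $E_j$ have constant rank. We have $\cD E_{j+1}\subset E_j$. If $E_3=E_4$, this bundle is therefore parallel and flat, and we are done. We assume that $E_3\neq E_4$ and derive a contradiction.

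For $X\in E_{j-1}$, the leading Taylor term of $\cF(X)$, taken along a radially parallel extension, is a homogeneous polynomial $\chi_X$ of degree $j$ on $T$. Its values are symmetric trace--free endomorphisms of $\Lambda^2_-$. These polynomials form a space $G_j\cong E_{j-1}/E_j$. For a section $X$ of $E_j$ we have $\partial_Y\chi_X=-\chi_{\cD_YX}$, so differentiation maps $G_{j+1}$ into $G_j$. By the Bianchi identity for $\cD$, the rows of $\chi_X$ are closed ASD two--forms.

A closed ASD two--form which depends on only two linear coordinates has one constant component, and its other two components satisfy the Cauchy--Riemann equations. It follows that a non--zero $\chi\in G_{j+1}$ depends on at least two coordinates. If it depends on exactly two, then
\be\label{two}
\chi={\rm Re}\,(c\,\zeta^{j+1}u_Au_Bu_Cu_D),\qquad d\zeta=u_A\pi_{A'}dx^{AA'},
\ee
for some non--zero spinors $u,\pi$ and some $c\in\C$.

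Since $G_4\neq0$, each of $G_0,\dots,G_3$ has dimension at least two, and their dimensions add up to at most nine. So at most one of them has dimension three, and the others have dimension two. In particular a polynomial (\ref{two}) occurs, and differentiating it shows that $G_0$ contains the plane
\[
\Pi=\{{\rm Re}\,(c\,u_Au_Bu_Cu_D)\mid c\in\C\}.
\]
By (\ref{F}), $G_0$ also contains all commutators $[\rho,\psi]$.

If $\psi$ has distinct eigenvalues, these commutators are all the symmetric matrices with zero diagonal in an eigenbasis. They do not contain $\Pi$, so $\dim G_0\geq4$, which is impossible. Hence $\psi$ is everywhere of type $D$, with principal spinors $o$ and $o^\dagger$. The commutators then form a plane. It differs from $\Pi$, because its elements have no common kernel while those of $\Pi$ do. Thus $\dim G_0=3$ and $\dim G_1=2$, and $G_1$ consists of polynomials (\ref{two}) with $j=0$.

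Let $h(X)$ be the contraction of $\cF(X)$ with four copies of $o$, and put
\[
N^{E'}=o^Bo^Co^D\nabla^{EE'}\psi_{BCDE}.
\]
Since $o^Bo^Co^D\psi_{BCDE}=0$, the spinor $N^{E'}$ is a non--zero multiple of $o_Do_E\nabla^{EE'}o^D$, and
\[
h(0,K,\rho)=4o^AK_{E'A}N^{E'}.
\]
The section $X_0=(0,0,\rho_0)$, where $\rho_0=i\,o_{(A}o^\dagger_{B)}$, lies in $E_0$. The first slot of $\cD_YX_0$ is zero, and its second slot is $\pm\rho_0Y$. Therefore the contraction of $\chi_{X_0}\in G_1$ with four copies of $o$ is a non--zero multiple of the one--form $o_AN_{A'}$.

Contracting with a fifth copy of $o$ gives zero. No non--zero element of $G_1$ has this property, since $\pi$ and $\pi^\dagger$ are independent and $o$ is not proportional to both $u$ and $u^\dagger$. Hence $\chi_{X_0}=0$, and $N$ vanishes identically. This means that $o^A\nabla_{AA'}o_B$ is proportional to $o_B$. The last line of (\ref{F}) then also has zero contraction with four copies of $o$, so $h=0$ on all of $E$. But this contraction does not vanish on $\Pi\subset G_0$. This contradiction proves the first assertion.

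Next suppose that $[g]$ is K\"ahler to order seven at every point. Choose $J$ smoothly as in Lemma \ref{jets}, and use it to orient $M$. Where the self--dual Weyl tensor is non--zero, the conditions of \cite{DT} hold by Lemma \ref{jets}(c). So we may assume that $g$ is ASD. Take $(\hat g,\hat J)$ with $\hn\hat J=O_7$ at $p$, and let $\omega$ be its fundamental form. Put $X=(\omega,0,\rho)$, with $\rho$ chosen so that the second slot of $\cD X$ has no component in $\Lambda^2_-$.

The first slot of $\cD X$ is $O_7$. The first two slots of $d^{\cD}\cD X$ vanish, and these equations express each of the other slots of $\cD X$ through the preceding ones and their first derivatives. Thus the second slot is $O_6$ and the third is $O_5$. Hence $\cF(X)=O_4$ and $X(p)\in E_3$, which proves the second assertion.

Finally let $g$ be ASD and Einstein. By (\ref{F}), any $X=(\omega,0,0)$ at $p$ lies in $E_0$. Extend it by radial parallel transport. Then $\cD X$ is obtained by integrating along rays the parallel transport of the curvature applied to $X$. That curvature term is $O_1$ and lies in the third slot, so the first slot of $\cD X$ is $O_4$. Rescaling the metric as in \cite[Lemma 2.1]{DT} gives $\hn\hat J=O_4$. Thus $g$ is K\"ahler to order four at every point. If its scalar curvature is non--zero and it has no local Killing vectors, then it is nowhere conformal to K\"ahler. Such metrics arise from the construction of \cite{LeB}; for both facts see \cite[Section 3.2]{DT}.
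\koniec
The formula $m+2$ therefore fails for $m=2$. It remains open whether $E_2\neq0$, or even $E_1\neq0$, is sufficient in the ASD case.

\end{document}
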